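\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{terminology}[thm]{Terminology}
\numberwithin{equation}{section}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}

\title[Robust cycles via one neutral orbit]{From homoclinic tangencies to robust heterodimensional cycles via one neutral orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Barrientos, D\'iaz, and P\'erez proved that, under conditions on the leading multipliers, a homoclinic tangency of a saddle homoclinically related to a blender yields $C^1$ robust heterodimensional cycles after $C^r$ perturbations, $r\geqslant1$. We give a short proof of their two main theorems. The tangency is closed into a single periodic orbit whose central multipliers equal one, and all the cycles come from this orbit. The proof uses neither renormalisation nor volume estimates.
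\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Palis \cite{Pal} singles out two obstructions to hyperbolicity. One is a \emph{homoclinic tangency}, a nontransverse intersection between the invariant manifolds of a saddle. The other is a \emph{heterodimensional cycle}: two hyperbolic sets whose unstable bundles have different dimensions, the unstable set of each meeting the stable set of the other. A cycle between periodic orbits is fragile, whereas a cycle involving a blender \cite{BD96} may survive all small perturbations. It is thus natural to ask when the first obstruction can be turned into a robust instance of the second.

For answers in the $C^1$ topology, see \cite{BD08,BCDG}. In higher regularity, Li and Turaev \cite{LT20} obtained cycles from a symmetric pair of tangencies. Barrientos, D\'iaz, and P\'erez \cite{BDP} then treated one tangency connected to a blender. For saddle-foci and bifoci, the blender was later removed from the hypotheses in \cite{LLST}, using the stabilisation theory of \cite{LT24}; see also \cite{Tom}. These later results cover neither cycles of coindex two nor saddles whose leading multipliers are all real, so they do not contain the theorems of \cite{BDP}. Robust cycles of coindex two are also obtained in \cite{BDKLP}, by $C^1$ perturbations of a different bifurcation.

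The purpose of this paper is to give a simpler proof of the two main theorems of \cite{BDP}, which we now state.

\subsection{Robust cycles arising from homoclinic tangencies}

Let $M^d$ be a closed manifold. A \emph{basic set} is a transitive and locally maximal hyperbolic set, and its \emph{$u$-index} is the dimension of its unstable bundle. Continuations for a nearby map $g$ carry the subscript $g$. Basic sets $\Lambda,\Upsilon$ of $f$ with different $u$-indices form a \emph{$C^1$ robust heterodimensional cycle} if
\[
W^u(\Lambda_g)\cap W^s(\Upsilon_g)\neq\emptyset
\quad\text{and}\quad
W^s(\Lambda_g)\cap W^u(\Upsilon_g)\neq\emptyset
\]
for all $g$ in a $C^1$ neighbourhood of $f$. The \emph{coindex} is the difference between the larger and the smaller $u$-index. The invariant manifolds of a periodic point are always those of its orbit.

Given a saddle $P$, let $\lambda<1<\gamma$ be the moduli of its multipliers that are nearest to one. The multipliers with these moduli are called \emph{leading}. Their numbers $m_s$ and $n_u$ define the \emph{type} $(m_s,n_u)$ of $P$. The saddle is \emph{simple} if each of the two groups consists of one real multiplier or of one nonreal pair. Its \emph{leading Jacobian} is $J_P=\lambda^{m_s}\gamma^{n_u}$. Blenders are recalled in Definition~\ref{d.blender}.

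\begin{mainthm}[\cite{BDP}]\label{t.A}
Let $f\in\mathrm{Diff}^r(M^{m+1})$, $r\geqslant1$, $m\geqslant2$, have a homoclinic tangency associated to a simple saddle $P$ of $u$-index one and type $(m_s,1)$. Assume that $J_P\geqslant1$ and that $P$ is homoclinically related to a $cs$-blender $\Gamma$ of central dimension $m_s$.

Then every $C^r$ neighbourhood of $f$ contains a diffeomorphism $g$ with a basic set containing $P_g$ that forms, for each $i=1,\dots,m_s$, a $C^1$ robust heterodimensional cycle with a basic set of $u$-index $1+i$.
\end{mainthm}

\begin{mainthm}[\cite{BDP}]\label{t.B}
Let $f\in\mathrm{Diff}^r(M^{m+n})$, $r\geqslant1$, $m,n\geqslant2$, have a homoclinic tangency associated to a simple saddle $P$ of $u$-index $n$ and type $(m_s,n_u)$. Assume that $P$ is homoclinically related to a double blender $\Gamma$ of central dimensions $(m_s,n_u)$.

If $J_P\geqslant1$, then every $C^r$ neighbourhood of $f$ contains a diffeomorphism $g$ with a basic set containing $P_g$ that forms, for each $i=1,\dots,m_s$, a $C^1$ robust heterodimensional cycle with a basic set of $u$-index $n+i$. If $J_P\leqslant1$, the same holds with the $u$-indices $n-i$, $i=1,\dots,n_u$.
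\end{mainthm}

The case $J_P\leqslant1$ is the case $J_P\geqslant1$ for $f^{-1}$. This accounts for the index $n-i$, which appears as $n+i$ in the arXiv version of \cite{BDP}.

\subsection{Strategy of the proof}

We keep from \cite{BDP} the way the blender is used: the strong stable manifold of a new periodic point is made to cross its superposition region. The other three stages of that proof are replaced.

\begin{enumerate}
\item In \cite{BDP}, the saddle $P$ is exchanged for an auxiliary saddle of the same type with a prescribed position. We keep $P$ and move the tangency, using only the inclination lemma.
\item The new saddles in \cite{BDP} come from the renormalisation theory of \cite{GST}. We close the orbit of tangency by an affine correction, so that the derivative of the return map is an explicit product of two matrices. A sign argument then makes $1$ an eigenvalue of multiplicity $m_s$.
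\item In $u$-index one, the remaining connection is found in \cite{BDP} through estimates of volumes and diameters. Here the eigenvalue $1$ provides a Lyapunov function, which forces an unstable curve to grow to a definite size.
\end{enumerate}

Several ideas have earlier sources. The occurrence of multiple unit multipliers near a tangency, and the parameters that produce them, are known from \cite{Tur,GST}; we only give a direct derivation. Splitting a neutral orbit after its strong manifolds have been connected is a device of Bonatti and D\'iaz \cite{BD08}. Step (3) is akin to the absence of recurrence in the H\'enon family before its first saddle-node \cite{DN}.

These steps give robust cycles associated to $\Gamma_g$, which is also what the argument in \cite{BDP} provides. The theorems ask in addition that the basic set contain $P_g$. This is immediate if $P\in\Gamma$ or if $\Gamma$ is a Cantor set. For other blenders it needs a proof, because a hyperbolic set need not lie in a locally maximal one \cite{Fis}. We supply it in an appendix, which has no counterpart in \cite{BDP}.

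\begin{terminology}
A \emph{perturbation} is always arbitrarily $C^r$ small. We keep the names $f,P,\Gamma$ after each one.
\end{terminology}

\subsection*{Organisation}
Section~\ref{s.blenders} recalls blenders and four classical tools. Sections~\ref{s.position} and \ref{s.unfolding} carry out the three steps above. The theorems are proved in Section~\ref{s.proof}, and Section~\ref{s.appendix} is the appendix.

\section{Blenders and perturbations}\label{s.blenders}

The following properties are the part of the definition in \cite{BDP} that we need.

\begin{defi}\label{d.blender}
A \emph{$cs$-blender of central dimension $c$} is a basic set $\Gamma$ with a dominated splitting $E^{ss}\oplus E^c\oplus E^u$ into nontrivial bundles, where $E^{ss}\oplus E^c$ is the stable bundle and $\dim E^c=c$. It comes with an open set $\mathscr D^{ss}$ of $C^1$ embedded disks of dimension $\dim E^{ss}$ such that:
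\begin{enumerate}
\item the strong stable manifold of some saddle $Q^*\in\Gamma$ contains a disk of $\mathscr D^{ss}$;
\item for all $g$ in a $C^1$ neighbourhood of $f$, the set $W^u(\Gamma_g)$ meets every disk of $\mathscr D^{ss}$.
\end{enumerate}
A \emph{$cu$-blender} is a $cs$-blender of $f^{-1}$; its family of disks is denoted by $\mathscr D^{uu}$. A \emph{double blender} is both, and its central dimensions are listed in this order.
\end{defi}

A submanifold \emph{activates} $\mathscr D^{ss}$ if one of its iterates contains a disk of $\mathscr D^{ss}$. It then meets $W^u(\Gamma)$. Activation persists under $C^1$ small changes of the map and of compact pieces of the submanifold. We use the same word for $\mathscr D^{uu}$.

From now on we assume the hypotheses of Theorem~\ref{t.A} (so $n=1$) or of Theorem~\ref{t.B}, with $J_P\geqslant1$. We write
\[
d=m+n,\qquad c=m_s,\qquad a=n-n_u,\qquad b=n+c.
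\]
The strong stable manifolds $W^{ss}$ below have dimension $d-b$. The strong unstable manifolds $W^{uu}$, used only if $n\geqslant2$, have dimension $a$.

Besides the inclination lemma, we use the following tools.

\smallskip\noindent\textbf{(T1) Gluing.}
Fix a coordinate ball $\mathbb B$ centred at $X$, and a bump function $\rho$ supported in $\mathbb B$ and equal to one near $X$. If $p$ is a polynomial map of bounded degree close to the identity, then $h=\mathrm{id}+\rho\,(p-\mathrm{id})$ is a diffeomorphism $C^\infty$ close to the identity. Let $X',X''$ be close to $X$, and assume that the backward orbit of $X'$ and the forward orbit of $X''$ do not return to $\mathbb B$. If $p(X')=X''$, then $h\circ f$ joins these half-orbits. The other coefficients of $p$ let us vary the jet at the junction freely. The ball is always fixed before $X'$ and $X''$ are chosen.

\smallskip\noindent\textbf{(T2) Strong manifolds} \cite{HPS}.
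Let a compact invariant set have a dominated splitting $E\oplus F$ with $E$ uniformly contracting. For $g$ $C^1$ close to $f$, each point whose forward $g$-orbit stays near this set has a strong stable manifold of dimension $\dim E$. Its compact pieces depend continuously, in the $C^1$ topology, on the point and on $g$. The dual statement holds for strong unstable manifolds.

\smallskip\noindent\textbf{(T3) Domination along a connection} (see \cite[Appendix B]{BDV}).
Consider an orbit going from a saddle $Q$ to a saddle $Q'$, both having dominated splittings $E\oplus F$ of the same dimensions. The bundles $F(Q)$ and $E(Q')$ extend uniquely to invariant bundles along this orbit that are continuous in the past and in the future, respectively. If the extensions are complementary, they form a dominated splitting over the closure of the orbit. By (T1), a perturbation makes them complementary.

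\smallskip\noindent\textbf{(T4) Linearisation} \cite{Ste}.
A $C^\infty$ diffeomorphism is $C^\infty$ linearisable at a hyperbolic periodic point with nonresonant multipliers. Generic multipliers are simple and nonresonant.

\section{Positioning the homoclinic tangency}\label{s.position}

\begin{prop}\label{p.position}
After a perturbation, $f$ is $C^\infty$, the saddle $P$ has the same type and simple nonresonant multipliers, $J_P>1$, and there is a point $Y$ of homoclinic tangency of $P$ such that:
\begin{enumerate}
\item $W^{ss}(Y)$ activates $\mathscr D^{ss}$;
\item if $n\geqslant2$, then $W^{uu}(Y)$ activates $\mathscr D^{uu}$;
\item if $n=1$, then the branch of $W^u(P)$ containing $Y$ contains a transverse homoclinic point of $P$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $Y$ be the given point of tangency. Approximate $f$ by a $C^\infty$ diffeomorphism and adjust the multipliers of $P$. The pieces of $W^u(P)$ and $W^s(P)$ through $Y$ move little in the $C^1$ topology, so an affine gluing at $Y$ restores a tangency. The remaining perturbations are supported away from the orbit of $P$.

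Take a nonperiodic point $Z_0\in W^u(Q^*)\pitchfork W^s(P)$. By (T3), after a perturbation near $Z_0$, which does not affect the tangency, the closure of its orbit has a strong stable bundle of dimension $d-b$. Its backward orbit accumulates on $Q^*$, so $W^{ss}(Z_0)$ activates $\mathscr D^{ss}$ by (T2). By the inclination lemma, $Z_0$ is a limit, inside $W^s(P)$, of transverse homoclinic points of $P$. By (T2) again, one of them, $Z$, is such that $W^{ss}(Z)$ activates $\mathscr D^{ss}$.

If $n\geqslant2$, the dual argument gives a transverse homoclinic point $Z'$ such that $W^{uu}(Z')$ activates $\mathscr D^{uu}$. If $n=1$, let $Z'$ be any transverse homoclinic point. Passing to iterates, we take $Z\in W^s_{\rm loc}(P)$ and $Z'\in W^u_{\rm loc}(P)$.

Fix a ball $\mathbb B$ about $Y$ whose closure misses the closures of the orbits of $Z$ and $Z'$ and contains no other point of the orbit of $Y$. The inclination lemma gives points $Y_j''\to Y$ in $W^s(P)$, with tangent spaces converging to $T_YW^s(P)$, whose forward orbits follow that of $Y$ towards $P$, then follow that of $Z$, and pass through points $Z_j\to Z$ of $W^s_{\rm loc}(P)$. Dually, there are points $Y_j'\to Y$ in $W^u(P)$, with tangent spaces converging to $T_YW^u(P)$, whose backward orbits pass through points $Z_j'\to Z'$ of $W^u_{\rm loc}(P)$.

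For large $j$ these half-orbits do not return to $\mathbb B$. Glue $Y_j'$ to $Y_j''$ by an affine map sending a nonzero vector tangent to $W^u(P)$ to a vector tangent to $W^s(P)$. This map can be chosen to tend to the identity. The resulting orbit of tangency contains $Z_j$ and $Z_j'$. Items (1) and (2) follow from (T2). Item (3) holds because $Z'$ is still a transverse homoclinic point.
\end{proof}

\section{Unfolding the homoclinic tangency}\label{s.unfolding}

In this section $f$ and $Y$ are given by Proposition~\ref{p.position}, and $N$ is the period of $P$.

\subsection{Generic conditions}

Take a linearising chart
\[
W=\{(y,s)\in\mathbb R^n\times\mathbb R^m:\ |y|\leqslant1,\ |s|\leqslant1\}
\]
at $P$ in which $f^N$ is
\[
L=\diag(L^{uu},L^{cu},L^{cs},L^{ss}),
\]
with blocks of sizes $a,n_u,c,d-b$. The first two blocks expand $|y|$ and the last two contract $|s|$. The leading blocks $L^{cu}$ and $L^{cs}$ are $\gamma$ and $\lambda$ times a sign or a plane rotation. We take $W$ so small that the sets $f^i(W)$, $0\leqslant i<N$, are disjoint, and $Y\notin f^i(W)$ for $0\leqslant i\leqslant N$.

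Choose a backward iterate $Y^-=(y^-,0)$ and a forward iterate $Y^+=(0,s^+)$ of $Y$ in the interior of $W$. If $n=1$, Proposition~\ref{p.position}(3) lets us assume that
\begin{equation}\label{e.star}
0<y^-<y^*<1,\quad\text{where $(y^*,0)$ is a transverse homoclinic point.}
\end{equation}
Let $T=f^\ell$ be the transition map from a neighbourhood of $Y^-$ to one of $Y^+$. Write $\eta$ for its $y$-component and put $A=DT(Y^-)$.

For a $d\times d$ matrix $X$ and $a\leqslant j\leqslant b$, let $\Delta_j(X)$ be the principal minor on the indices $\{1,\dots,j\}$, with $\Delta_0=1$. There is one exception: if $j$ and $j+1$ are the two indices of a leading block, we add the principal minor on $\{1,\dots,j-1,j+1\}$. This concerns $j=n-1$ when $n_u=2$, and $j=n+1$ when $c=2$.

The tangency means that $\Delta_n(A)=0$. By (T1), changing the jet of $T$ and keeping the tangency, we may assume:
\begin{enumerate}
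\item[\textbf{(C1)}] $\Delta_j(A)\neq0$ for $a\leqslant j\leqslant b$, $j\neq n$;
\item[\textbf{(C2)}] if $n=1$, then $\partial_y^2\eta(Y^-)\neq0$.
\end{enumerate}
To see that (C1) is dense in $\{\Delta_n=0\}$, parametrise this set polynomially by writing the upper left $n\times n$ block as a product of an $n\times(n-1)$ and an $(n-1)\times n$ matrix. No $\Delta_j$ with $j\neq n$ vanishes identically on it, as the matrix exchanging the coordinates $n$ and $n+1$ shows.

The conclusions of Proposition~\ref{p.position} survive this perturbation. Moreover, $\Delta_b(A)\neq0$ and $\Delta_a(A)\neq0$ are the complementarity conditions of (T3). Hence the closure $\mathcal K$ of the orbit of $Y$ has a strong stable bundle of dimension $d-b$ and, if $n\geqslant2$, a strong unstable bundle of dimension $a$.

\subsection{Return maps}

Put $D=\diag(L^{uu},\gamma I,\lambda I,L^{ss})$. Let $\Omega_{\alpha,\beta}$ rotate the $cs$-block by $\alpha$ if $c=2$, rotate the $cu$-block by $\beta$ if $n_u=2$, and be the identity on the other blocks. In this section $k$ is even. Given any $\alpha,\beta$, we can change the arguments of the nonreal leading multipliers of $L$ by at most $2\pi/k$ to get a matrix $L_k$ with
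\[
L_k^k=D^k\,\Omega_{\alpha,\beta}.
\]

\begin{lem}\label{l.close}
Consider such matrices $L_k$, with arbitrary angles $\alpha_k,\beta_k$, and matrices $A_k\to A$. There are diffeomorphisms $g_k\to f$ in the $C^\infty$ topology, with $g_k^N=L_k$ on $W$, and periodic points $R_k\to Y^-$ of $g_k$ whose return maps are
\[
F_k=L_k^k\circ T_k,\qquad T_k=g_k^\ell,\qquad DT_k(R_k)=A_k.
\]
The orbits of $R_k$ converge to $\mathcal K$.
\end{lem}

\begin{proof}
Precompose $f$ with a cut-off of the small rotation $L^{-1}L_k$, so that its $N$th iterate equals $L_k$ on $W$. Write $L_k(y,s)=(U_ky,S_ks)$ and put
\[
R_k^+=(U_k^{-k}y^-,\,s^+),\qquad R_k=L_k^k(R_k^+)=(y^-,\,S_k^ks^+).
\]
The intermediate points $L_k^i(R_k^+)$ lie in $W$, and $R_k\to Y^-$, $R_k^+\to Y^+$. Thus a fixed forward iterate of $R_k$ and a fixed backward iterate of $R_k^+$ both tend to $Y$. An affine gluing in a fixed small ball about $Y$ gives $T_k(R_k)=R_k^+$ and $DT_k(R_k)=A_k$. The affine map tends to the identity because $A_k\to A$.
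\end{proof}

\subsection{A neutral periodic orbit}

We use the Poincar\'e--Miranda theorem \cite{Kul}: a continuous map from an $e$-dimensional cube to $\mathbb R^e$ has a zero if, for each $i$, its $i$th component has opposite signs on the two faces orthogonal to the $i$th axis.

\begin{prop}\label{p.neutral}
The matrices $A_k\to A$ and the angles can be chosen so that, for large $k$, the matrix $DF_k(R_k)=L_k^kA_k$ has the eigenvalue $1$ with multiplicity $c$, while $d-b$ eigenvalues tend to zero and the other $n$ tend to infinity.
\end{prop}

\begin{proof}
Let $\tau_j$ be the product of the $j$ largest moduli of the eigenvalues of $L$. This sequence increases up to $j=n$ and then decreases, and $\tau_b=J_P\tau_a>\tau_a$. Therefore
\begin{equation}\label{e.tau}
\tau_j<\tau_b\quad(j\leqslant a\text{ or }j>b),
\qquad
\tau_j>\tau_b\quad(n\leqslant j<b).
\end{equation}
For a matrix $X$, write
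\[
\chi(z)=\det(zI-D^kX)=\sum_{j=0}^d(-1)^jt_jz^{d-j},
\qquad t_j=\tr\big(\wedge^jD^k\cdot\wedge^jX\big).
\]
The spectral radius of $\wedge^jD$ is $\tau_j$. If $a\leqslant j\leqslant b$, then $\wedge^jD$ acts as $\pm\tau_j$ on the one or two basis vectors that index the minors in $\Delta_j$, and has smaller spectral radius on the span of the others. So, uniformly for bounded $X$,
\begin{equation}\label{e.traces}
\tau_j^{-k}t_j\to\Delta_j(X)\quad(a\leqslant j\leqslant b),
\qquad
t_j=o(\tau_b^k)\quad(j\leqslant a\text{ or }j>b).
\end{equation}

Let $q$ be the sum of the terms of $\chi$ with $j\leqslant a$ or $j\geqslant b$. Since $z$ is invertible modulo $(z-1)^c$, there is a unique polynomial
\[
p(z)=\sum_{n\leqslant j<b}(-1)^jp_jz^{d-j}
\]
such that $(z-1)^c$ divides $p+q$. Its coefficients are fixed linear functions of those of $q$, so $p_j=O(\tau_b^k)$. If $n_u=2$, put $p_{n-1}=0$. We want $\chi=p+q$, that is,
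\begin{equation}\label{e.system}
\tau_j^{-k}(t_j-p_j)=0\qquad(a<j<b).
\end{equation}
By \eqref{e.tau} and \eqref{e.traces}, the left-hand sides converge uniformly to $\Delta_j(X)$.

Fix a small ball about $A$ on whose closure (C1) holds. Since $\Delta_n(A)=0$, the ball contains a segment $A(t)$, $t\in[0,1]$, at whose endpoints $\Delta_n$ has opposite signs. Take
\[
X=\Omega_{\alpha,\beta}A(t),\qquad \alpha,\beta\in[0,\pi],
\]
omitting $\alpha$ if $c=1$ and $\beta$ if $n_u=1$. There are as many parameters as equations in \eqref{e.system}. A rotation of two rows preserves the minors containing both or neither of them. A rotation by $\pi$ changes the sign of the minors containing exactly one. Hence:
\begin{itemize}
\item $\Delta_n(X)=\Delta_n(A(t))$ has opposite signs on the faces $t=0$ and $t=1$;
\item if $c=2$, then $\Delta_{n+1}(X)$ equals $\Delta_{n+1}(A(t))$ on the face $\alpha=0$, and its negative on the face $\alpha=\pi$;
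\item if $n_u=2$, the same holds for $\Delta_{n-1}(X)$ and $\beta$.
\end{itemize}
By the Poincar\'e--Miranda theorem, \eqref{e.system} has a solution for every large $k$. Let $A_k$ be the corresponding matrix $A(t)$. Shrinking the ball slowly as $k\to\infty$, we get $A_k\to A$.

Finally, $\Delta_b(X)=\Delta_b(A_k)$ stays away from zero. So \eqref{e.traces} gives $q/t_b\to(-1)^bz^{d-b}$, and by the uniqueness of $p$,
\[
\chi/t_b=(p+q)/t_b\longrightarrow(-1)^bz^{d-b}(1-z)^c.
\]
As $(z-1)^c$ divides $\chi$, the roots of $\chi$ are as claimed.
\end{proof}

We fix these choices. Denote by $W^+(R_k)$ the $n$-dimensional strong unstable manifold associated to the multipliers outside the unit circle.

\subsection{The codimension one case}

An arc \emph{crosses} a hypersurface if it lies in a coordinate cylinder cut in two by a disk of the hypersurface, and its endpoints are on different sides. Crossing implies intersection, and it persists under $C^1$ small changes of the arc and of the disk.

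\begin{lem}\label{l.cross}
If $n=1$ and $k$ is large, then an arc of $W^+(R_k)$ crosses $W^s(P,g_k)$.
\end{lem}

\begin{proof}
Let $\xi$ be a unit covector with $\xi A_kL_k^k=\xi$, and put $\zeta=\xi A_k$. The $s$-component of $\xi=\zeta L_k^k$ tends to zero. We can thus choose the sign of $\xi$ so that $\xi\to\pm dy$, with the sign of $\partial_y^2\eta(Y^-)$.

For a small vector $w=(w_y,w_s)$, put $\bar w=F_k(R_k+w)-R_k$. By Taylor's formula and (C2), there are $\delta,\kappa,K>0$, independent of large $k$, such that for $|w|\leqslant\delta$
\[
\zeta(\bar w)=\xi\big(T_k(R_k+w)-T_k(R_k)\big)
\geqslant\zeta(w)+2\kappa|w|^2-K|w_s|^2.
\]
Also $|\bar w_s|\leqslant o(1)|w|$, because $S_k^k\to0$. Hence $\Psi(w)=\zeta(w)-K|w_s|^2$ satisfies
\begin{equation}\label{e.lyap}
\Psi(\bar w)\geqslant\Psi(w)+\kappa|w|^2\qquad(|w|\leqslant\delta).
\end{equation}
We take $\delta$ so small that this ball and its image under $T_k$ lie in the interior of $W$, and $\eta(y^-\pm\delta,0)\neq0$. Note that $F_k=g_k^{\ell+kN}$ at all points of the ball that $F_k$ sends into $W$.

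If a full orbit of $F_k$ stays in the ball, then $\sum|w|^2$ converges along it by \eqref{e.lyap}. So $\Psi$ tends to zero at both ends, and \eqref{e.lyap} forces $w=0$ throughout. Therefore the iterates of a local arc of $W^+(R_k)$ leave the ball. We get an arc $I\subset W^+(R_k)$ inside the ball, joining $R_k$ to the boundary and consisting of $F_k$-images of points of the ball. In particular $|s|=o(1)$ on $I$, so its endpoint is $(y^-\pm\delta,0)+o(1)$.

The arc $T_k(I)$ thus starts at $y=\gamma^{-k}y^->0$ and ends at a point where $|y|$ is bounded away from zero. If it contains a point with $y<0$, it crosses $W^s_{\rm loc}(P)=\{y=0\}$. Otherwise, stop it when it first reaches $y=\gamma^{-k}$ and apply $L_k^k$. The resulting arc lies in $W$, runs from $y=y^-$ to $y=1$, and has $|s|=o(1)$. By \eqref{e.star}, it crosses the disk of $W^s(P,g_k)$ that is transverse to the $y$-axis near $(y^*,0)$.
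\end{proof}

\section{Proof of Theorems~\ref{t.A} and \ref{t.B}}\label{s.proof}

\begin{prop}\label{p.cycles}
After a perturbation, $f$ has hyperbolic periodic points $Q_1,\dots,Q_c$ of $u$-indices $n+1,\dots,n+c$, with strong manifolds $W^{ss}(Q_i)$ and $W^+(Q_i)$ of dimensions $d-b$ and $n$, such that the intersections
\begin{equation}\label{e.robust}
W^{ss}(Q_i)\cap W^u(\Gamma)\neq\emptyset,
\qquad
W^+(Q_i)\cap W^s(\Gamma)\neq\emptyset
\end{equation}
hold $C^1$ robustly. If $c=2$, the two weakest unstable multipliers of $Q_2$ are nonreal.
\end{prop}

\begin{proof}
Fix a large $k$ and let $R=R_k$. By Proposition~\ref{p.position} and (T2) applied to $\mathcal K$, the manifold $W^{ss}(R)$ activates $\mathscr D^{ss}$. If $n\geqslant2$, in the same way $W^{uu}(R)\subset W^+(R)$ activates $\mathscr D^{uu}$. If $n=1$, then $W^+(R)$ crosses $W^s(P)$ by Lemma~\ref{l.cross}. It then crosses $W^s(Q^*)$ too, by the inclination lemma.

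Now apply (T2) to the orbit of $R$. These activations and crossings are inherited by every periodic orbit close to that of $R$, for every map $C^1$ close to $g_k$. All such orbits therefore satisfy \eqref{e.robust}.

It remains to bifurcate $R$. If $c=1$, move the multiplier $1$ slightly outside the unit circle to get $Q_1$. If $c=2$, use (T1) to make $R$ a nondegenerate Bogdanov--Takens point and to unfold it generically. For suitable arbitrarily small parameters, such a point splits into two hyperbolic fixed points of the return map, which on the two-dimensional centre manifold are a saddle and a repelling focus \cite[Section 9.5.2]{Kuz}. These are $Q_1$ and $Q_2$.
\end{proof}

Thus $\Gamma$ forms a $C^1$ robust cycle with the orbit of each $Q_i$. To get a basic set containing $P$, we use the following fact; compare \cite[Lemma 24]{Gor}.

\begin{lem}\label{l.anosov}
A totally disconnected, chain transitive hyperbolic set is contained in a basic set.
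\end{lem}

\begin{proof}
By Anosov's theorem \cite{Ano}, a zero-dimensional compact hyperbolic set lies in a locally maximal one. Being chain transitive, it lies in a single piece of the spectral decomposition of the latter.
\end{proof}

\begin{proof}[End of the proof of Theorems~\ref{t.A} and \ref{t.B}]
If $P\in\Gamma$, we are done. If $\Gamma$ is totally disconnected, apply Lemma~\ref{l.anosov} to the union of $\Gamma$, the orbit of $P$, and two transverse heteroclinic orbits joining them in opposite directions. The resulting basic set contains $P$ and inherits the robust cycles of $\Gamma$. For any other blender, apply Proposition~\ref{p.horseshoe} below. Finally, the case $J_P\leqslant1$ of Theorem~\ref{t.B} follows by considering $f^{-1}$.
\end{proof}

\section{Appendix: A horseshoe containing the saddle}\label{s.appendix}

We build a Cantor set that contains $P$ and takes over the role of $\Gamma$. The construction adapts to central dimension $c$ the mechanism by which Li and Turaev \cite{LT24} obtain blenders from a cycle. It ends with the usual covering argument \cite{BD96,BKR}.

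\begin{prop}\label{p.horseshoe}
Assume the conclusion of Proposition~\ref{p.cycles}. After a perturbation, there is a basic set containing $P$ that forms a $C^1$ robust cycle with the orbit of each $Q_i$.
\end{prop}

\subsection{A cycle through $P$}

First note that \emph{a perturbation makes $W^{ss}(Q_i)$ meet $W^u(P)$}. Indeed, take $X\in W^{ss}(Q_i)\cap W^u(\Gamma)$. By the inclination lemma and the transitivity of $\Gamma$, there are points of $W^u(P)$ tending to $X$ whose backward orbits follow that of $X$, stay near $\Gamma$, and then follow a fixed heteroclinic orbit back to $P$. They do not return to a small fixed ball about $X$, so (T1) applies. The point $X$ can be taken anywhere on its orbit. Dually, a perturbation makes $W^+(Q_i)$ meet $W^s(P)$. Since \eqref{e.robust} is robust, these steps can be repeated.

We start by arranging the open conditions
\begin{equation}\label{e.transverse}
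W^+(Q_i)\pitchfork W^s(P)\neq\emptyset\qquad(1\leqslant i\leqslant c).
\end{equation}
Next we make the multipliers of $P$ and $Q=Q_c$ generic. Then we connect $W^u(P)$ to $W^s(Q)=W^{ss}(Q)$, by a perturbation away from both orbits.

Take small linearising charts at $P$ and $Q$, with coordinates
\[
(u,x,y)\in\mathbb R^{d-b}\times\mathbb R^c\times\mathbb R^n.
\]
In this section we write the two local maps as $L=\diag(S,C,U)$ and $\hat L=\diag(\hat S,\hat C,\hat U)$. Here $C$ and $\hat C$ are similarities of ratios $\lambda<1<\mu$, and
\[
\|S\|<\lambda,\qquad\|U^{-1}\|<1,\qquad\|\hat S\|<1,\qquad\|\hat U^{-1}\|<\mu^{-1}.
\]

The two connections give a transition $T_1$ from $(0,0,y_1)$ near $P$ to $(u_1,0,0)$ near $Q$, and a transition $T_2$ from $(0,0,y_2)$ near $Q$ to $(u_2,x_2,0)$ near $P$. We take $|u_2|,|x_2|<1/2$. Say that a map $F$ has \emph{cross map} $\Theta=(\Theta^u,\Theta^x,\Theta^y)$ if
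\[
F(u,x,y)=(\bar u,\bar x,\bar y)\iff(\bar u,\bar x,y)=\Theta(u,x,\bar y).
\]
By (T1), we may assume that $x_2\neq0$, that $T_1,T_2$ have cross maps $\Theta_1,\Theta_2$ near the origin, and that $B=\partial_x\Theta_1^x(0)$ and $\partial_x\Theta_2^x(0)$ are invertible.

Since the multipliers are generic, Kronecker's theorem shows that each matrix
\begin{equation}\label{e.G}
G=\sigma\,\Omega B,\qquad\sigma>0,\quad\Omega\in SO(c),
\end{equation}
is a limit of matrices $\hat C^jBC^k$ with $j,k\to\infty$.

\subsection{Return maps}

Fix a small $\delta>0$. Consider the box $V=\{|u|\leqslant1,\ |x|\leqslant1,\ |y|\leqslant\delta\}$ at $P$, with the norm $\max\{|u|,|x|,|y|/\delta\}$.

\begin{lem}\label{l.limit}
Let $j,k\to\infty$ with $\hat C^jBC^k\to G$ and $\|G\|\leqslant\delta$. Then the branch $T_2\hat L^jT_1L^k$ has a cross map on $V$, which converges in the $C^1$ topology to
\[
\Theta_G(u,x,\bar y)=\big(\Theta_2^u(0,Gx,\bar y),\ \Theta_2^x(0,Gx,\bar y),\ 0\big).
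\]
\end{lem}

\begin{proof}
An orbit of this branch is described by
\[
(u',x',U^ky)=\Theta_1(S^ku,C^kx,\hat U^{-j}y'),
\qquad
(\bar u,\bar x,y')=\Theta_2(\hat S^ju',\hat C^jx',\bar y).
\]
As $\mu^j\lambda^k$ is bounded, both $\mu^j\|S^k\|$ and $\mu^j\|\hat U^{-j}\|$ tend to zero. Since $\Theta_1^x(0)=0$, the first equation gives $\hat S^ju'\to0$, $\hat C^jx'\to Gx$, and $y\to0$, in the $C^1$ topology as functions of $(u,x,y')$. The last component of the second equation then determines $y'$ by the contraction principle, and the lemma follows.
\end{proof}

For small $\delta$, each $\Theta_G$ maps $V$ into its interior with Lipschitz constant less than $1/2$. Finitely many branches with such cross maps and with disjoint domains define a horseshoe, as in \cite{Shi}. The contraction principle gives exactly one orbit for each bi-infinite itinerary, and the Lipschitz bound gives invariant expanding and contracting cones. Every point with an infinite backward itinerary lies in the unstable set of this horseshoe. All this persists under $C^1$ perturbations.

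\subsection{The covering property}

The map $\Phi(z)=\Theta_2^x(0,z,0)$ is a local diffeomorphism with $\Phi(0)=x_2\neq0$. Put $x_0=\Phi(\sigma_0Bx_2)$, with $\sigma_0>0$ very small. Every $z$ near $\sigma_0Bx_2$ equals $Gx_0$ for some $G$ as in \eqref{e.G} with $\|G\|\leqslant\delta$. So there is a closed ball $\mathcal X$ about $x_0$ each of whose points has the form $\Phi(Gx_0)$.

We consider disks that are graphs $(x,y)=\varphi(u)$ over $|u|\leqslant1$. Let $\mathscr D_\varepsilon$ be the set of those for which $\varphi$ is at $C^1$ distance less than $\varepsilon$ from a constant $(x,0)$ with $x\in\mathcal X$.

\begin{lem}\label{l.cover}
There are $\varepsilon>0$ and finitely many matrices $G$ with the following property. For any branches with cross maps sufficiently $C^1$ close to these $\Theta_G$, each disk of $\mathscr D_\varepsilon$ contains the image, under one of the branches, of a disk of $\mathscr D_\varepsilon$.
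\end{lem}

\begin{proof}
Fix $\bar x=\Phi(Gx_0)\in\mathcal X$. A branch with cross map $\Theta$ sends $(u,x,\Theta^y)$ into the graph of $\varphi$ exactly when
\[
(\Theta^x,\bar y)=\varphi(\Theta^u),
\]
where $\Theta$ is evaluated at $(u,x,\bar y)$. For $\Theta=\Theta_G$ and $\varphi\equiv(\bar x,0)$, this equation has the nondegenerate solution $(x,\bar y)=(x_0,0)$ for every $u$. So for all $(\Theta,\varphi)$ in a $C^1$ neighbourhood of this pair, it has a solution $(x(u),\bar y(u))$ with $x(u)\in\mathcal X$ and with derivative $O(\|\partial_u\Theta\|)$.

By the compactness of $\mathcal X$, finitely many such neighbourhoods serve for all disks of some $\mathscr D_\varepsilon$. Fix this $\varepsilon$. Since $\partial_u\Theta_G=0$ and $\Theta_G^y=0$, the disk $u\mapsto(x(u),\Theta^y)$ belongs to $\mathscr D_\varepsilon$ once $\Theta$ is close enough to $\Theta_G$.
\end{proof}

\subsection{Proof of Proposition~\ref{p.horseshoe}}

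By Lemma~\ref{l.limit}, we can choose branches as required in Lemma~\ref{l.cover}. On the domain of a branch, $U^ky$ is close to $y_1\neq0$. Taking each $k$ much larger than the previous one thus makes the domains disjoint. Add one more branch, a still higher power of $L$, restricted to the points of $V$ that it sends into $V$.

The iterates of the resulting horseshoe form a transitive, totally disconnected hyperbolic set containing $P$. By Lemma~\ref{l.anosov}, it lies in a basic set $\Lambda$. Applying Lemma~\ref{l.cover} repeatedly, we find in each disk of $\mathscr D_\varepsilon$ a point with an infinite backward itinerary. Hence each such disk meets $W^u(\Lambda_g)$, for every $g$ that is $C^1$ close to $f$.

It remains to make each $W^{ss}(Q_i)$ activate $\mathscr D_\varepsilon$. This condition is open, so we treat one $i$ at a time. All perturbations are made near $Q_i$, away from the chart at $P$. Make $W^{ss}(Q_i)$ meet $W^u(P)$ at a point $(0,0,y_*)$, and be a graph over the $u$-coordinate there. For large $k$, a further gluing makes this graph pass through $(0,C^kx_0,y_*)$. Since $\lambda^{-k}\|S^k\|\to0$, its image under $L^{-k}$ contains a disk that tends in the $C^1$ topology to the constant graph $(x_0,0)$. For large $k$ this disk belongs to $\mathscr D_\varepsilon$.

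Thus $W^s(Q_i)$ meets $W^u(\Lambda)$ robustly. The opposite intersection is given by \eqref{e.transverse}. \qed

\end{document}
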